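\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Real}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prenote}[thm]{Note}
\newenvironment{note}{\begin{prenote}\rm}{\end{prenote}}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1}\ \ }{$\;\bullet$\par}

\begin{document}

\parindent=0pt \parskip=8pt

\begin{titlepage}
\begin{center}
{\bf\large A real-variable proof of Burnol's lower bound\\
in the Nyman--Beurling approximation problem}

\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 1cm

{\bf Abstract:} We give a short proof of Burnol's lower bound, with the squares
of the multiplicities, for the distance in the Nyman--Beurling criterion. The
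error of approximation is integrated against one explicit function. The only
delicate part of the integral is controlled by an elementary inequality, which
comes from the periodicity and the symmetry of the fractional part.
\end{titlepage}

\setcounter{page}{2}
\tableofcontents

\section{Introduction}

In \cite{Bal}, B\'aez-Duarte, Balazard, Landreau and Saias discovered that the
zeros of $\zeta$ on the critical line limit the speed of the Nyman--Beurling
approximation, and in \cite{Bu1} Burnol showed that each zero counts with the
square of its multiplicity. Burnol's proof goes through a unitary operator, a
variant of the one in \cite{Bae}, whose Mellin multiplier contains
$\zeta(1-s)/\zeta(s)$. It requires pointwise estimates of oscillatory integrals,
a limiting process to construct vectors orthogonal to the approximating
functions, and the asymptotic inversion of their Gram matrix. We give a proof
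which needs none of these steps, nor Hardy spaces, nor Plancherel's theorem.

Write $\{x\}$ for the fractional part of $x$, and $\chi$ for the indicator
function of $(0,1]$. For $0<\la<1$, the functions $t\mapsto\{\theta/t\}$ with
$\la\leq\theta\leq1$ span a complex vector space $\cB_\la$ (no closure is
taken). We put
\[
D(\la)=\inf_{f\in\cB_\la}\|\chi-f\|,
\]
the norm being that of $L^2((0,\infty),dt)$. The criterion, in the form used in
\cite{Bal}, reads:

\begin{thm}[Nyman \cite{Nym}, Beurling \cite{Beu}]
The Riemann Hypothesis is equivalent to $\lim_{\la\to0}D(\la)=0$.
\end{thm}

Throughout, $\rho$ runs over the distinct non-trivial zeros of $\zeta$, and
$m_\rho$ is the multiplicity of $\rho$.

\begin{thm}[B\'aez-Duarte, Balazard, Landreau and Saias \cite{Bal}]
\[
\liminf_{\la\to0}D(\la)\sqrt{\log(1/\la)}\ \geq\
\Big(\sum_\rho\frac{1}{|\rho|^2}\Big)^{1/2}.
\]
\end{thm}

Neither result is used below. The theorem we prove is:

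\begin{thm}[Burnol \cite{Bu1}]\label{main}
\[
\liminf_{\la\to0}D(\la)\sqrt{\log(1/\la)}\ \geq\
\Big(\sum_\rho\frac{m_\rho^2}{|\rho|^2}\Big)^{1/2}.
\]
\end{thm}

De Roton \cite{Rot} has extended this bound to the Selberg class. Oliveira
\cite{Oli} has obtained an analogue, without multiplicities, in which $\zeta$ is
replaced by a Dirichlet polynomial. Bettin, Conrey and Farmer \cite{BCF} have
shown that the constant is sharp if the Riemann Hypothesis holds and
$\sum_{|\mathrm{Im}\,\rho|\leq T}|\zeta'(\rho)|^{-2}=O(T^{a})$ for some
$a<3/2$.

The zeta function enters our proof through the classical formula
\cite[(2.1.5)]{Tit}
\begin{equation}\label{mellin}
\int_0^\infty\{x\}\,x^{-s-1}\,dx=-\frac{\zeta(s)}{s}\qquad(0<\Real s<1).
\end{equation}
Apart from this we use only that the non-trivial zeros lie in the strip
$0<\Real s<1$ and are symmetric about its middle line.

We work in the variable $x=1/t$, with $N=1/\la$. By \eqref{mellin}, the
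functions $(\log x)^j x^{-\rho-1}$, $0\leq j<m_\rho$, annihilate every
$\{\theta x\}$. We integrate the error $\chi-f$ against one combination of them.
The range $x<1$ is harmless, and on the range $1<x<N$ the Cauchy--Schwarz
inequality produces exactly Burnol's constant. On the range $x>N$ it would
produce a divergent integral, and we use instead:

\begin{thm}\label{tail}
Let $N\geq1$. Let $h$ be a finite linear combination of the constant $1$ and of
functions $\{\theta x\}$ with $\theta\geq1/N$. Let $v$ be a $C^1$ function on
$[N,\infty)$ such that $|v(x)|+x|v'(x)|\leq N^{-1/4}x^{-5/4}$. Then, with an
absolute constant $C$,
\[
\Big|\int_N^\infty h(x)v(x)\,dx\Big|\ \leq\
C\Big(\int_0^\infty\frac{|h(x)|^2}{N^2+x^2}\,dx\Big)^{1/2}.
\]
\end{thm}

The reason is that $h$ has no frequency strictly between $0$ and $1/N$, whereas
$v$ varies more and more slowly beyond $N$.

\section{The polynomials $P_m$ and the square of the multiplicity}

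The factor $m_\rho^2$ comes from the polynomial which represents evaluation at
an endpoint of an interval.

\begin{lem}\label{poly}
For each integer $m\geq1$ there is a real polynomial $P_m$ of degree less than
$m$ such that
\[
\int_0^1P_m(u)^2\,du=P_m(0)=m^2.
\]
\end{lem}

\begin{proof}
Let $H(u)=u^{m-1}(1-u)^m/(m-1)!$ and $P_m=-H^{(m)}$. The coefficient of $u^m$ in
$H$ is $-m/(m-1)!$, so $P_m(0)=m^2$. The derivatives of $H$ of order less than
$m$ vanish at $0$ and at $1$, except that $H^{(m-1)}(0)=1$. Hence $m$
integrations by parts give $\int_0^1P_m\,q=q(0)$ for every polynomial $q$ of
degree less than $m$. Take $q=P_m$.
\end{proof}

\begin{note}
This is Rodrigues' formula for a Jacobi polynomial \cite[Chapter IV]{Sze}; for
instance $P_1=1$ and $P_2=4-6u$. The coefficients of $P_m$ form the first column
of the inverse of the matrix $(1/(i+j+1))_{0\leq i,j<m}$. It is through this
matrix that $m^2$ appears in \cite{Bu1}.
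\end{note}

\section{The spectral gap of the fractional part}

Fix a smooth even function $\phi\geq0$ on $\RR$, supported in $(-1,1)$, with
$\phi(0)=1$, and put
\[
k(x)=\int_\RR\phi(\xi)\,e^{2\pi ix\xi}\,d\xi.
\]
Then $k$ is an even Schwartz function with Fourier transform $\phi$. In
particular $\int_\RR k=1$ and $k(0)>0$. In this section the implied constants
depend only on $\phi$.

\begin{lem}\label{gap}
Let $g$ be a finite linear combination of the functions
$\{\theta x\}-\frac12$, $\theta\geq1$, on $\RR$. Then $g$ is bounded, it is odd
almost everywhere, and $k*g=0$.
\end{lem}

\begin{proof}
It is enough to consider $g(x)=\{\theta x\}-\frac12$, for which the first two
claims are clear. The function $k*g$ is continuous and has period $1/\theta$.
Its $n$-th Fourier coefficient is the product of $\phi(n\theta)$ and of the
$n$-th Fourier coefficient of $g$. The first factor vanishes for $n\neq0$, and
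the second for $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Replacing $N$, $h(x)$, $v(x)$ by $1$, $h(Nx)$, $N^{3/2}v(Nx)$ preserves the
hypotheses and multiplies both sides by $\sqrt N$. So we may assume $N=1$. By
the Cauchy--Schwarz inequality it then suffices to show that
\[
\int_1^\infty hv=O(I),\qquad\text{where}\quad
I=\int_0^\infty\frac{|h(x)|}{1+x^2}\,dx.
\]
Write $h=c+g$, with $c$ a constant and $g$ as in Lemma \ref{gap}.

We first bound $c$. Differentiating $k*g=0$ at the origin gives
$\int_\RR k'g=0$. As $k'g$ is even, also $\int_0^\infty k'g=0$, and therefore
$\int_0^\infty k'h=-c\,k(0)$. Thus $c=O(I)$. It follows that
$\int_1^\infty cv=O(I)$ and, since $|g|$ is even, that
\begin{equation}\label{gbound}
\int_\RR\frac{|g(x)|}{1+x^2}\,dx\leq 2I+\pi|c|=O(I).
\end{equation}

Next, extend $v$ by $0$ on $(-\infty,1)$. For all real $x$ and $y$ we have
\begin{equation}\label{diff}
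|v(x)-v(x-y)|\leq18\,\frac{1+y^2}{1+x^2}.
\end{equation}
Indeed, if $|x|\leq2+2|y|$ then $1+x^2\leq9(1+y^2)$, and we use $|v|\leq1$.
Otherwise every $z$ between $x$ and $x-y$ has $|z|>1+|x|/2$, so that
$|v'(z)|\leq z^{-2}\leq4/(1+x^2)$ and the left side is at most $4|y|/(1+x^2)$.

As $\int_\RR k=1$, integrating \eqref{diff} against $|k(y)|\,dy$ shows that
$v-k*v$ is $O(1/(1+x^2))$. Moreover $\int_\RR g\,(k*v)=\int_\RR(k*g)\,v=0$ by
Fubini's theorem, because $k$ is even, $g$ is bounded, and $k$ and $v$ are
integrable. So, by \eqref{gbound},
\[
\int_1^\infty gv=\int_\RR g\,(v-k*v)=O(I).
\]
Adding $\int_1^\infty cv$ gives the result.
\end{proof}

\section{The functions $W_\la$ and the proof of the lower bound}

Let $f(t)=\sum_jc_j\{\theta_j/t\}$, with $\la\leq\theta_j\leq1$, be an element
of $\cB_\la$. For $x>0$ we put
\[
F(x)=\sum_jc_j\{\theta_jx\},\qquad E(x)=\mathbf{1}_{[1,\infty)}(x)-F(x),
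\]
and we write $\delta=\|\chi-f\|$. The substitution $x=1/t$ gives
\begin{equation}\label{norm}
\delta^2=\int_0^\infty|E(x)|^2\,\frac{dx}{x^2}.
\end{equation}

\begin{lem}\label{error}
One has $|E(x)|\leq\delta x$ for $0<x<1$. For each zero $\rho$ and each
polynomial $q$ of degree less than $m_\rho$,
\[
\int_0^\infty E(x)\,q(\log x)\,x^{-\rho-1}\,dx
=\int_1^\infty q(\log x)\,x^{-\rho-1}\,dx.
\]
\end{lem}

\begin{proof}
On $(0,1)$ we have $E(x)=-ax$ with $a=\sum_jc_j\theta_j$, and \eqref{norm} gives
$|a|\leq\delta$. By \eqref{mellin},
\[
\int_0^\infty F(x)\,x^{-s-1}\,dx=-\frac{\zeta(s)}{s}\sum_jc_j\theta_j^s
\qquad(0<\Real s<1).
\]
The right side vanishes at $\rho$ to order at least $m_\rho$. Since
$F(x)=O(\min(x,1))$, we may differentiate under the integral sign, and we obtain
$\int_0^\infty F(x)\,q(\log x)\,x^{-\rho-1}\,dx=0$.
\end{proof}

Zeros off the critical line are dealt with by the usual argument:

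\begin{cor}\label{off}
If the Riemann Hypothesis is false, then $\inf_{0<\la<1}D(\la)>0$.
\end{cor}

\begin{proof}
There is then a zero $\rho$ whose real part $\beta$ lies in $(\frac12,1)$. Take
$q=1$ in Lemma \ref{error}, and use the Cauchy--Schwarz inequality on
$[1,\infty)$. This gives
$1/|\rho|\leq\delta/(1-\beta)+\delta/\sqrt{2\beta-1}$ for every $\la$ and every
$f\in\cB_\la$.
\end{proof}

We now fix a finite non-empty set $R$ of zeros $\rho=\frac12+i\gamma$ on the
critical line, and we set
\[
S=\sum_{\rho\in R}\frac{m_\rho^2}{|\rho|^2},\qquad N=\frac1\la,\qquad L=\log N.
\]
We assume $L\geq1$. From here on the implied constants depend only on $R$, and
$o(1)$ denotes a quantity which depends only on $R$ and $\la$ and tends to $0$
with $\la$.

\begin{defi}
For $x>0$, let
\[
W_\la(x)=\sum_{\rho\in R}\frac{1}{\overline{\rho}}\;
P_{m_\rho}\Big(\frac{\log x}{L}\Big)\,x^{-\rho-1}.
\]
\end{defi}

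\begin{prop}
The following estimates hold:
\begin{align}
\int_1^\infty W_\la(x)\,dx&=S+o(1),\label{W1}\\
\int_1^Nx^2\,|W_\la(x)|^2\,dx&=L\,(S+o(1)),\label{W2}\\
\int_0^1x\,|W_\la(x)|\,dx&=O(1),\label{W3}\\
|W_\la(x)|+x\,|W_\la'(x)|&=O(N^{-1/4}x^{-5/4})\qquad(x\geq N).\label{W4}
\end{align}
\end{prop}

\begin{proof}
With $x=e^y$, the contribution of $\rho$ to \eqref{W1} is
$\overline{\rho}^{\,-1}\int_0^\infty P_{m_\rho}(y/L)\,e^{-\rho y}\,dy$. By
dominated convergence this tends to
$P_{m_\rho}(0)/|\rho|^2=m_\rho^2/|\rho|^2$.

With $x=e^{Lu}$, the integral in \eqref{W2} becomes
\[
L\int_0^1\Big|\sum_{\rho\in R}\frac{1}{\overline{\rho}}\,
P_{m_\rho}(u)\,e^{-i\gamma Lu}\Big|^2du.
\]
In this last integral the diagonal terms add up to $S$, by Lemma \ref{poly}. The
others tend to $0$, by the Riemann--Lebesgue lemma.

Finally, with $M=\max_{\rho\in R}m_\rho$, the definition gives for all $x>0$
\[
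|W_\la(x)|+x\,|W_\la'(x)|=O\big((1+|\log x|/L)^M\,x^{-3/2}\big).
\]
Since $L\geq1$, this implies \eqref{W3}. It also implies \eqref{W4}, because for
$x\geq N$ we have $(1+(\log x)/L)^M\leq(2+\log(x/N))^M=O((x/N)^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the Riemann Hypothesis is false, the lower limit is infinite by Corollary
\ref{off}. If it is true, the set $R$ may be any finite non-empty set of zeros,
and it suffices to show that $\liminf_{\la\to0}D(\la)\sqrt L\geq\sqrt S$.

Let $f\in\cB_\la$. By Lemma \ref{error} and \eqref{W1},
\[
\int_0^\infty E\,W_\la=\int_1^\infty W_\la=S+o(1).
\]
We cut the first integral at $1$ and at $N$. Lemma \ref{error} and \eqref{W3}
give
\[
\int_0^1E\,W_\la=O(\delta).
\]
The Cauchy--Schwarz inequality, with \eqref{norm} and \eqref{W2}, gives
\[
\Big|\int_1^NE\,W_\la\Big|\leq\delta\sqrt{L\,(S+o(1))}.
\]
On $[N,\infty)$ the function $E$ coincides with $h=1-F$. As
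$h=E+\mathbf{1}_{(0,1)}$, its norm in $L^2((0,\infty),dx/(N^2+x^2))$ is at most
$\delta+1/N$. By \eqref{W4}, Theorem \ref{tail} applies to $h$ and to a fixed
multiple of $W_\la$, and gives
\[
\int_N^\infty E\,W_\la=O(\delta+1/N).
\]
Adding the three estimates, we find
\[
S+o(1)\leq\delta\sqrt L\,\big(\sqrt S+o(1)\big).
\]
The terms $o(1)$ do not depend on $f$, so we may replace $\delta$ by its infimum
$D(\la)$. It remains to let $\la\to0$.
\end{proof}

\begin{note}
The Fourier series of $\{x\}$ underlies one of the classical proofs of the
functional equation \cite[\S2.1]{Tit}. Lemma \ref{gap} may thus be seen as the
real-variable counterpart of the fact, used in \cite{Bu1}, that Burnol's unitary
operator sends the approximating functions into $L^2([\la,\infty))$. The saving
comes from using the gap only to prove an inequality. A lower bound for $D(\la)$
does not require the orthogonal vectors of \cite{Bu1}, which were also
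introduced there for their own sake, and we have not constructed them.
\end{note}

\section{Acknowledgements}

Several ideas are taken from Burnol \cite{Bu1}, who traces them to Grenander and
Rosenblatt \cite{Gre}: the use of finitely many zeros at a time, the powers of
the logarithm rescaled by $\log(1/\la)$, the asymptotic orthogonality of the
terms attached to distinct zeros, and the origin of $m_\rho^2$. Links between
the Nyman--Beurling problem and Fourier transforms which are constant near the
origin are developed in \cite{Bu2}. Convolution with an auxiliary kernel is a
standard tool for functions with a spectral gap, familiar from Bohr's inequality
\cite{Boh}; see also \cite{Sha}. We have not found Theorem \ref{tail}, or its
application to $D(\la)$, in earlier work.

\end{document}
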